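\documentclass{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sq}{sq}
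\DeclareMathOperator{\area}{area}

\begin{document}

\title[Runs of quadratic fields with class numbers divisible by five]
{Arbitrarily long runs of imaginary quadratic fields \\
whose class numbers are divisible by five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer \(m \ge 1\), we prove that there are infinitely many tuples of imaginary quadratic fields \(\QQ(\sqrt{D}), \QQ(\sqrt{D+1}), \dots, \QQ(\sqrt{D+m})\), with \(D \in \ZZ\), all of whose class numbers are divisible by \(5\). This settles the imaginary case of Iizuka's conjecture for the prime \(5\). The proof is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Every positive integer divides the class numbers of infinitely many quadratic fields. This is due to Nagell \cite{Nagell} for imaginary fields, and to Yamamoto \cite{Yamamoto} and Weinberger \cite{Weinberger} for real fields. Much less is known when several related fields must have the property at once. Komatsu \cite{Komatsu} treated imaginary pairs \(\QQ(\sqrt{D})\), \(\QQ(\sqrt{mD})\). Iizuka \cite{Iizuka2018} found infinitely many imaginary pairs \(\QQ(\sqrt{D})\), \(\QQ(\sqrt{D+1})\) with class numbers divisible by \(3\), and was led to the following conjecture.

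\begin{conjecture}[Iizuka]\label{conj:iizuka}
Let \(l\) be a prime and \(m\) a positive integer. Then \(l\) divides all \(m+1\) class numbers for infinitely many tuples of real (resp.\ imaginary) quadratic fields
\[
\left(\QQ(\sqrt{D}), \QQ(\sqrt{D+1}), \dots, \QQ(\sqrt{D+m})\right), \qquad D \in \ZZ.
\]
\end{conjecture}

For \(l = 2\) this follows from genus theory. For odd \(l\), the case \(m = 1\) was proved by Xie and Chao \cite{XieChao} for imaginary fields and recently by Iizuka \cite{Iizuka2026} for real fields. Longer tuples have been obtained with other shifts. Chattopadhyay and Muthukrishnan \cite{CM} treated the shifts \(0, 1, k^{2}\) for \(l = 3\) and suitable \(k\), Hoque \cite{Hoque} the shifts \(0, 1, 4, 4p^{2}\), and Ouyang and Song \cite{OuyangSong} the shifts \(0, 1^{2}, \dots, m^{2}\), as well as \(0, 1, 3\) for \(l = 3\). Squares occur here because the constructions rest on radicands of the form \(x^{2} - y^{n}\). We know of no published case of Conjecture~\ref{conj:iizuka} with \(l\) odd and \(m \ge 2\).

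In this paper we obtain runs of every length for an odd prime.

\begin{theorem}\label{thm:main}
Let \(m \ge 1\) and \(s \ge 0\) be integers. There are infinitely many distinct tuples of imaginary quadratic fields
\[
\left(\QQ(\sqrt{D}), \QQ(\sqrt{D+1}), \dots, \QQ(\sqrt{D+m})\right),
\qquad D \in \ZZ, \quad D + m < 0,
\]
in which every class number is divisible by \(2^{s} \cdot 5\). Moreover, \(D\) can be taken in any prescribed residue class, and the fields in each tuple can be taken pairwise distinct.
\end{theorem}

Taking \(s = 0\) gives the following.

\begin{corollary}
For imaginary quadratic fields, Conjecture~\ref{conj:iizuka} holds for \(l = 5\) and every \(m\).
\end{corollary}

The proof has three parts. Let \(\eps = (1+\sqrt5)/2\), and let \(F_{e}\) be the \(e\)-th Fibonacci number. The first part is a criterion (Theorem~\ref{thm:criterion}). It attaches to each \(\gamma \in \ZZ[\eps]\) of square trace \(b^{2}\) a sequence of radicands \(-5b^{2}F_{e}/4 + \mathrm{const}\), and it produces a class of order \(5\) when \(e\) is odd, \(\gamma\) divides \((\eps^{e}-1)^{2}/4\), and some congruences hold. Thus we need elements \(\gamma\) such that \(\eps\) has odd order modulo every prime factor of \(\gamma\). The use of Fibonacci numbers and of units in cyclic quartic fields to construct classes of order \(5\) is due to Kishi \cite{Kishi}; see also Aoki and Kishi \cite{AokiKishi}.

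Consecutive radicands would seem to require consecutive elements of this kind, a problem resembling the prime tuple conjecture. The second part avoids it. The exponent \(e\) can be varied \(p\)-adically so that all the radicands acquire a common square factor, which can then be removed. It therefore suffices to find an arithmetic progression of such elements \(\gamma\) whose difference is, up to a fixed factor, a square \(t^{2}\). The price is that the progression must lie in a prescribed class modulo a large power of every prime that may divide \(t\). For elements of size \(X\), we impose this condition at all primes up to \((\log X)^{1/10}\), and we allow only these primes in \(t\).

The third part finds the progression. We count products of three suitable primes with square trace by the method of Friedlander and Iwaniec \cite{FI}. That method was extended to general quadratic forms by Xiao \cite{Xiao}, but our modulus is larger than any power of \(\log X\), so we prove the estimate that we need. We then apply a transference principle of the kind developed by Green and Tao \cite{GT} and Tao and Ziegler \cite{TZ2008, TZnarrow, TZ2018}, in a form which allows \(t\) to be restricted to smooth numbers.

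The construction depends on the fact that the real subfield of the fifth cyclotomic field is quadratic. We do not treat real quadratic fields or other odd primes.

\section{Notation}

\subsection{Integers}

An integer is \emph{\(y\)-smooth} if it is positive and has no prime factor greater than \(y\). We write \(v_{p}\) for the \(p\)-adic valuation, \((\cdot,\cdot)_{p}\) for the Hilbert symbol, and \(\varphi\), \(\mu\), \(\tau\) for the Euler, M\"obius and divisor functions. Put \(\sq(n) = 1\) if \(n\) is the square of a positive integer, and \(\sq(n) = 0\) otherwise. Let \(\rho_{q}(n)\) be the number of \(b \bmod q\) with \(b^{2} \equiv n \pmod q\). The symbol \(\EE\) denotes an average over a finite set.

\subsection{The field \(\QQ(\sqrt5)\)}

Put \(k = \QQ(\sqrt5)\) and \(\OO = \ZZ[\eps]\), a principal ideal domain. The conjugate, trace and norm of \(z \in k\) are \(z'\), \(\Tr z\) and \(\Norm z\). The elements of \(\OO\) of trace zero form the group \(\sqrt5\,\ZZ\). Let \(\varphi_{k}(q) = |(\OO/q\OO)^{\times}|\), let \(\kappa\) be the residue of the Dedekind zeta function of \(k\) at \(1\), and put
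\[
V(x) = \prod_{p \le x}\,\prod_{\fp \mid p}\Bigl(1 - \frac{1}{\Norm\fp}\Bigr) \asymp \frac{1}{\log x}.
\]
We identify \(r + s\eps\) with \((r,s)\), and hence \(\OO\) with \(\ZZ^{2}\) and \(k \otimes \RR\) with \(\RR^{2}\). Lengths and areas refer to these coordinates. A vector \(z = (r,s)\) is \emph{primitive} if \(\gcd(r,s) = 1\). If moreover \(r\) is odd and positive, then \([z]\) denotes the Jacobi symbol \(\leg{s}{r}\).

For a positive integer \(e \equiv 3 \pmod 6\), put
\begin{equation}\label{eq:gamma-e}
u_{e} = \frac{\eps^{e}-1}{2}, \qquad
\gamma_{e} = -\eps^{-e}u_{e}^{2} = \frac{2 - \sqrt5\,F_{e}}{4}.
\end{equation}
Here we used \(\sqrt5\,F_{e} = \eps^{e} + \eps^{-e}\) for odd \(e\). Since \(\eps^{3} = 1 + 2\eps\) and \(\eps^{6} \equiv 1 \pmod 4\), the element \(u_{e}\) lies in \(\OO\) and is prime to \(2\). Note that \(\Tr\gamma_{e} = 1\).

\section{Preliminaries}\label{sec:preliminaries}

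This section contains the class number criterion, a lemma on the order of \(\eps\), two counting results and the transference principle. Symbols introduced in one subsection are local to it.

\subsection{Criterion for divisibility by five}

\begin{theorem}\label{thm:criterion}
Let \(\gamma \in \OO\) have trace \(b^{2}\), where \(b\) is a positive integer. For all but finitely many positive \(e \equiv 3 \pmod 6\) satisfying
\begin{equation}\label{eq:criterion}
\gamma \mid \gamma_{e}, \qquad b^{2}\gamma_{e}/\gamma \equiv 1 \pmod{125},
\end{equation}
the number \(\Delta = \sqrt5\,(b^{2}\gamma_{e} - \gamma)\) is a negative integer, and the class number of \(K = \QQ(\sqrt\Delta)\) is divisible by \(5\).
\end{theorem}

\begin{proof}
Since \(b^{2}\gamma_{e} - \gamma\) has trace zero, \(\Delta\) is an integer. By \eqref{eq:gamma-e}, it decreases strictly with \(e\), so we may assume that \(\Delta < 0\). Let \(\zeta = \exp(2\pi i/5)\) and \(F = K(\zeta)\). The group \(\Gal(F/K)\) is cyclic of order \(4\), generated by \(\sigma\colon \zeta \mapsto \zeta^{2}\). Put
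\[
w_{1} = (\zeta - \zeta^{-1})\,b\,\eps^{-(e+1)/2}u_{e}, \qquad w_{2} = \sigma(w_{1}).
\]
Then \(\sigma(w_{2}) = -w_{1}\). As \((\zeta-\zeta^{-1})^{2} = -\sqrt5\,\eps\), we have \(w_{1}^{2} = \sqrt5\,b^{2}\gamma_{e}\), and so
\[
w_{i}^{2} = \Delta + A_{i}, \qquad A_{1} = \sqrt5\,\gamma, \quad A_{2} = -\sqrt5\,\gamma'.
\]
Define
\[
\beta_{i} = \frac{w_{i} + \sqrt\Delta}{w_{i} - \sqrt\Delta}, \qquad \alpha = \beta_{1}^{2}\beta_{2}.
\]
We have \(\sigma(\beta_{1}) = \beta_{2}\) and \(\sigma(\beta_{2}) = \beta_{1}^{-1}\), whence \(\sigma(\alpha) = \alpha^{2}\beta_{1}^{-5}\). With \(\theta = b^{2}\gamma_{e}/\gamma \in \OO\), we have \(\beta_{1} + \beta_{1}^{-1} = 4\theta - 2\). Thus \(\beta_{1}\) is a unit, and \((\beta_{1}-1)^{2} = 4(\theta-1)\beta_{1}\) is divisible by \(125\). It follows that \(\beta_{1}\), \(\beta_{2}\) and \(\alpha\) are units congruent to \(1\) modulo \((1-\zeta)^{6}\).

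Suppose that \(\alpha\) is not a fifth power in \(F\), and let \(\eta^{5} = \alpha\). By the usual criterion for Kummer extensions \cite[Exercise~9.3]{Washington}, \(F(\eta)/F\) is unramified of degree \(5\). The automorphism \(\sigma\) extends by \(\eta \mapsto \eta^{2}/\beta_{1}\), and this extension commutes with \(\eta \mapsto \zeta\eta\). Hence \(F(\eta)/K\) is abelian of degree \(20\), with inertia groups of order dividing \(4\). Its subextension of degree \(5\) is unramified over \(K\), so \(5\) divides the class number.

It remains to show that \(\alpha\) is a fifth power for only finitely many \(e\). The numbers \(A_{1}\), \(A_{2}\) are nonzero and independent of \(e\), and \(A_{1} - A_{2} = \sqrt5\,b^{2} \ne 0\). The equations \(W_{i}^{2} = Y^{2} + A_{i}\) \((i = 1,2)\) therefore define a curve of genus \(1\) with four points at infinity. The function \(B_{i} = (W_{i}+Y)/(W_{i}-Y) = (W_{i}+Y)^{2}/A_{i}\) has order \(\pm2\) at each of these points, and no other zeros or poles. So the covering \(C\colon H^{5} = B_{1}^{2}B_{2}\) is totally ramified at exactly four points, and it has genus \(9\). The involution \(\iota\colon (Y,H) \mapsto (-Y,H^{-1})\) of \(C\) has four fixed points, given by \(Y = 0\), \(H = 1\). Hence \(C/\iota\) has genus \(4\).

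Let \(\alpha = \eta^{5}\) with \(\eta \in F\). The norm of \(\alpha\) from \(F\) to \(\QQ(\zeta)\) is \(1\). After multiplying \(\eta\) by a power of \(\zeta\), we may assume that the same holds for \(\eta\). Then the conjugate over \(\QQ(\zeta)\) of the point \((w_{1},w_{2},\sqrt\Delta,\eta)\) of \(C\) is its image under \(\iota\). We obtain a \(\QQ(\zeta)\)-rational point of \(C/\iota\) at which \(Y^{2} = \Delta\). By Faltings's theorem \cite{Faltings}, there are only finitely many such points.
\end{proof}

\subsection{Primes modulo which \(\eps\) has odd order}

\begin{lemma}\label{lem:odd-order}
Let \(\pi \equiv -\eps^{3} \pmod 4\) be a totally positive prime element of \(\OO\). Then \(\ell = \Norm\pi\) is a prime congruent to \(3\) modulo \(4\), and \(\eps^{(\ell-1)/2} \equiv 1 \pmod\pi\).
\end{lemma}

\begin{proof}
We have \(\ell \equiv \Norm(-\eps^{3}) = -1 \pmod 4\), so \(\ell\) is not a square and must be prime. Consider the Hilbert symbols of the pair \((\eps, -\eps^{-3}\pi)\) over \(k\). At each real place one of the entries is positive. At \(2\) the symbol is trivial, since the first entry is a unit and the second is \(1\) modulo \(4\). At the other finite places different from \(\pi\), both entries are units. By the product formula, \(\eps\) is a square modulo \(\pi\).
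\end{proof}

\subsection{Square values of bilinear and linear forms}

Let \(z_{1} = (r_{1},s_{1})\) and \(z_{2} = (r_{2},s_{2})\) be distinct primitive vectors with positive coordinates. Then \(\Delta = r_{1}s_{2} - r_{2}s_{1} \ne 0\), and there is a unique unit \(\lambda\) modulo \(\Delta\) with \(z_{1} \equiv \lambda z_{2} \pmod\Delta\). The next lemma is a version of \cite[Lemma~17.1]{FI}.

\begin{lemma}\label{lem:spin}
Suppose that \(r_{1}\), \(r_{2}\) are odd, and let \(\Delta_{0}\) be the odd part of \(|\Delta|\). Then
\[
\leg{\lambda}{\Delta_{0}} = H_{2}\,[z_{1}][z_{2}], \qquad\text{where } H_{p} = (r_{1}r_{2},\Delta)_{p}\,(r_{1},-r_{2})_{p}.
\]
\end{lemma}

\begin{proof}
Since \(H_{\infty} = 1\), the product formula reduces us to showing that, for odd \(p\),
\[
H_{p} = \leg{\lambda}{p}^{v_{p}(\Delta)}\prod_{i\,:\,p \mid r_{i}}(r_{i},s_{i})_{p}.
\]
If \(p \nmid r_{1}r_{2}\), this holds because \(\lambda \equiv r_{1}/r_{2} \pmod p\) when \(p \mid \Delta\). If \(p\) divides only \(r_{1}\), or only \(r_{2}\), it holds because \(\Delta\) is a unit congruent to \(-r_{2}s_{1}\), or to \(r_{1}s_{2}\), respectively. If \(p\) divides both, then \(s_{1}\), \(s_{2}\) are units and \(\lambda \equiv s_{1}/s_{2} \pmod p\). Expanding the relation \((r_{1}s_{2}/\Delta, -r_{2}s_{1}/\Delta)_{p} = 1\) then gives \(H_{p} = (s_{1}s_{2},\Delta)_{p}(r_{1},s_{1})_{p}(r_{2},s_{2})_{p}\).
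\end{proof}

\begin{theorem}[{Friedlander--Iwaniec \cite[Proposition~14.1]{FI}}]\label{thm:FI}
Let \(D, R, S \ge 1\), and let \(\alpha_{rs}\) be complex numbers supported on \(R < r < 2R\), \(S < s < 2S\), \(\gcd(r,2s) = 1\). Then
\[
\sum_{\substack{D < d \le 2D\\ d\ \mathrm{odd}}}\ \sum_{a \bmod d}\ \Bigl|\sum_{s \equiv ar\ (d)}\alpha_{rs}\leg{r}{d}\Bigr|^{2}
\ll_{\delta} \mathcal{N}\sum_{r,s}\tau(r)|\alpha_{rs}|^{2}
\]
for every \(\delta > 0\), where
\[
\mathcal{N} = D + D^{-1/2}RS + D^{1/3}(RS)^{2/3}(\log 2RS)^{4} + (R+S)^{1/12}(RS)^{11/12+\delta}.
\]
\end{theorem}

The proof of the following bilinear estimate follows the plan of \cite{FI}.

\begin{proposition}\label{prop:bilinear}
Let \(X^{0.44} \le Z \le X^{0.47}\) and \((\log X)^{1/4} \le \log P \le (\log X)^{1/2}\). Let \(\cZ, \cW \subset \RR^{2}\) be convex sets such that, for \(z \in \cZ\) and \(w \in \cW\), both coordinates of \(z\) are positive and \(\asymp Z\), \(|w| \ll X/Z\), and \(z \cdot w\) is positive and \(\asymp X\). Let \(\alpha\), \(\beta\) be bounded real functions on \(\ZZ^{2}\), with \(\alpha\) supported in \(\cW\) and \(\beta\) supported on the primitive \((r,s) \in \cZ\) with \(r\) odd. Suppose that
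\begin{equation}\label{eq:hypothesis}
\sum_{\substack{z \in C\\ z \equiv a\ (q)}}\beta(z) \ll \frac{Z^{2}}{P},
\qquad
\sum_{\substack{z \in C\\ z \equiv a\ (q)}}\beta(z)[z] \ll \frac{Z^{2}}{P}
\end{equation}
for all convex sets \(C\), all \(q \le P\) and all \(a \in \ZZ^{2}\). Then, with an absolute \(c > 0\),
\[
\sum_{z,w}\beta(z)\alpha(w)\sq(z \cdot w) \ll X^{3/2}P^{-c}.
\]
\end{proposition}

\begin{proof}
The value of \(c\) may change from line to line. By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{eq:dispersion}
\sum_{z_{1},z_{2}}\beta(z_{1})\beta(z_{2})\sum_{w \in \cW}\sq(z_{1}\cdot w)\sq(z_{2}\cdot w) \ll XZ^{2}P^{-c}.
\end{equation}
The terms with \(z_{1} = z_{2}\) contribute \(O(Z^{2} \cdot X^{1/2} \cdot X/Z^{2})\), which is acceptable. From now on \(z_{1} \ne z_{2}\).

\emph{Step 1: lattice points.}
The map \(w \mapsto (z_{1}\cdot w, z_{2}\cdot w)\) sends \(\ZZ^{2}\) onto the lattice \(n_{1} \equiv \lambda n_{2} \pmod\Delta\). So the inner sum counts the solutions of
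\begin{equation}\label{eq:congruence-b}
b_{1}^{2} \equiv \lambda b_{2}^{2} \pmod\Delta
\end{equation}
in the region \(\{(\sqrt{z_{1}\cdot w},\sqrt{z_{2}\cdot w}) : w \in \cW\}\). This region has perimeter \(O(X^{1/2})\) and area
\[
\frac{|\Delta|}{4}\int_{\cW}\frac{dw}{\sqrt{(z_{1}\cdot w)(z_{2}\cdot w)}}.
\]
Modulo a prime power \(p^{a}\), a solution is either divisible by \(p^{\lceil a/2\rceil}\), or of the form \(p^{i}(c_{1},c_{2})\) with \(2i < a\), \(p \nmid c_{2}\) and \(c_{1} \equiv \omega c_{2}\), where \(\omega^{2} \equiv \lambda\) and the congruences are modulo \(p^{a-2i}\). For given \(i\) and \(\omega\), the latter solutions form a lattice minus a sublattice. Hence the indicator function of \eqref{eq:congruence-b} is a signed sum of the indicator functions of \(X^{o(1)}\) lattices, each consisting of solutions. Counting the points of each lattice by area makes a total error \(O(X^{o(1)}(1 + X^{1/2}/\varrho))\), where \(\varrho = \varrho(z_{1},z_{2})\) is the length of a shortest nonzero solution.

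Let \(1 \le U \le Z\). If \((c_{1},c_{2})\) is a nonzero solution of length at most \(U\), then \(\Delta\) divides the nonzero vector \(c_{1}^{2}z_{2} - c_{2}^{2}z_{1}\). Suppose, by symmetry, that its first coordinate is nonzero. Given \(c_{1}, c_{2}, r_{1}, r_{2}\), there are \(X^{o(1)}\) choices for \(\Delta\), and then \(O(\gcd(r_{1},r_{2}))\) choices for \((s_{1},s_{2})\). So at most \(U^{2}Z^{2}X^{o(1)}\) pairs have \(\varrho \le U\), and \(\sum 1/\varrho \le Z^{3}X^{o(1)}\). The errors therefore contribute at most \(X^{o(1)}(Z^{4} + X^{1/2}Z^{3})\) to \eqref{eq:dispersion}, which is acceptable.

The number of solutions of \eqref{eq:congruence-b} modulo \(\Delta\) is \(|\Delta|\sum_{d \mid \Delta}g(d)\), where
\[
g(d) = \frac{1}{d^{2}}\sum_{\substack{h \bmod d\\ \gcd(h,d) = 1}}\ \sum_{b_{1},b_{2} \bmod d}\exp\Bigl(\frac{2\pi i h(b_{1}^{2} - \lambda b_{2}^{2})}{d}\Bigr).
\]
The function \(g\) is multiplicative. The evaluation of Gauss sums gives \(|g(d)| \le 1\), and \(g(d) = \frac{\varphi(d)}{d}\leg{\lambda}{d}\) for odd \(d\). For fixed \(w \in \cW\), the function \(\beta(z)(X/z\cdot w)^{1/2}\) again satisfies \eqref{eq:hypothesis}, by partial summation. We rename it \(\beta\). As \(\area(\cW) \ll X^{2}/Z^{2}\), it remains to show that
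\begin{equation}\label{eq:main-term}
\sum_{z_{1} \ne z_{2}}\beta(z_{1})\beta(z_{2})\sum_{d \mid \Delta}g(d) \ll Z^{4}P^{-c}.
\end{equation}

\emph{Step 2: the prime \(2\).}
For fixed \(z_{1}\), each value of \(\Delta\) occurs \(O(1)\) times. So \(O(Z^{2}/q)\) vectors \(z_{2} \ne z_{1}\) have \(q \mid \Delta\), and \(\sum\tau(|\Delta|)^{2} \ll Z^{4}(\log X)^{3}\). It follows that
\begin{equation}\label{eq:few-pairs}
\text{any \(\delta Z^{4}\) pairs contribute \(O(\delta^{1/2}Z^{4}\log^{2}X)\) to \(\textstyle\sum\tau(|\Delta|)\).}
\end{equation}
Let \(G \asymp P^{1/4500}\) be a power of \(2\). By \eqref{eq:few-pairs}, we may discard the pairs with \(G \mid \Delta\). Divide the others into \(O(G^{4})\) pairs of classes modulo \(8G\). On each pair of classes, \(v_{2}(\Delta)\), \(H_{2}\) and \(\sum_{2^{a} \mid \Delta}g(2^{a}) \ll \log X\) are constant, and \(z_{1} \ne z_{2}\) holds automatically. Let \(\beta_{1}\), \(\beta_{2}\) be the restrictions of \(\beta\) to the two classes. Then \eqref{eq:main-term} will follow from
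\begin{equation}\label{eq:odd-d}
\sum_{z_{1},z_{2}}\beta_{1}(z_{1})\beta_{2}(z_{2})\sum_{\substack{d \mid \Delta\\ d\ \mathrm{odd}}}\frac{\varphi(d)}{d}\leg{\lambda}{d} \ll Z^{4}P^{-1/900}.
\end{equation}

\emph{Step 3: large \(d\).}
Put \(E = P^{1/10}\), and consider \(d > Z^{2}/E\). Write \(|\Delta| = de\), so that \(e \ll E\) and \(v_{2}(e) = v_{2}(\Delta)\), and write \(\varphi(d)/d = \sum_{f \mid d}\mu(f)/f\). By Lemma~\ref{lem:spin}, \(\leg{\lambda}{d}\) is \(H_{2}[z_{1}][z_{2}]\) times a function of \(z_{1}, z_{2}\) modulo \(e\). For given \(e\) and \(f\), the conditions of summation are \(ef \mid \Delta\) and \(|\Delta| > eZ^{2}/E\). Fix \(z_{2}\). If \(f \le E\), the second bound in \eqref{eq:hypothesis} shows that the sum over \(z_{1}\) is \(O((ef)^{2}Z^{2}/P)\). If \(f > E\), we use the trivial bound \(O(Z^{2}/ef)\). The total is \(O(Z^{4}(E^{6}/P + E^{-1}\log X))\).

\emph{Step 4: the remaining \(d\).}
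For \(d \le Z^{2}/E\), write \(d = d_{1}d_{2}\), where \(d_{1}\) divides a power of \(r_{1}\) and \(\gcd(d_{2},r_{1}) = 1\). Then \(\leg{\lambda}{d_{2}} = \leg{r_{1}r_{2}}{d_{2}}\). Put \(E_{1} = E^{1/20}\). The number of pairs for which some \(d_{1} > E_{1}\) occurs is
\[
\ll \sum_{z_{1}}\ \sum_{\substack{d_{1} \mid r_{1}^{\infty}\\ d_{1} > E_{1}}}\frac{Z^{2}}{d_{1}}
\le \frac{Z^{2}}{E_{1}^{1/2}}\sum_{z_{1}}\prod_{p \mid r_{1}}(1 - p^{-1/2})^{-1}
\ll \frac{Z^{4}}{E_{1}^{1/2}}.
\]
By \eqref{eq:few-pairs}, the terms with \(d_{1} > E_{1}\) contribute \(O(Z^{4}P^{-1/800}\log^{2}X)\).

Now fix \(d_{1} \le E_{1}\) and the classes of \(z_{1}, z_{2}\) modulo \(d_{1}\), in at most \(E_{1}^{5}\) ways, and restrict \(\beta_{1}, \beta_{2}\) accordingly. This fixes \(g(d_{1})\), and what is left is
\[
\sum_{\substack{d_{2} \le Z^{2}/Ed_{1}\\ d_{2}\ \mathrm{odd}}}\frac{\varphi(d_{2})}{d_{2}}\sum_{a \bmod d_{2}}\ \prod_{i=1}^{2}\ \sum_{s \equiv ar\ (d_{2})}\beta_{i}(r,s)\leg{r}{d_{2}}.
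\]
The terms with \(d_{2} \le E\) contribute \(O(E^{4}Z^{4}/P^{2})\), by the first bound in \eqref{eq:hypothesis}. The others contribute \(O(Z^{4}E^{-1/3}\log^{6}X)\), by dyadic subdivision, the Cauchy--Schwarz inequality and Theorem~\ref{thm:FI}. Since \(E_{1}^{5} = E^{1/4}\), this proves \eqref{eq:odd-d}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let \(X^{0.44} \le Z \le X^{0.45}\), and let \(w \in \ZZ^{2}\) be primitive with \(|w| \asymp X/Z\). Let \(\cZ\) be a convex set on which \(|z| \ll Z\) and \(z \cdot w\) is positive and \(\asymp X\). Then, for \(q \le X^{1/1000}\) and \(a \in \ZZ^{2}\),
\[
\sum_{\substack{z \in \cZ\\ z \equiv a\ (q)}}\sq(z\cdot w)
= \frac{\rho_{q}(a\cdot w)}{q^{2}}\int_{\cZ}\frac{dz}{2\sqrt{z\cdot w}} + O(Z^{2}X^{-0.51}).
\]
\end{lemma}

\begin{proof}
Write \(w = (u,v)\), where we may assume that \(|v| \ge |u|\). Cover \(\cZ\) by \(O(X^{0.04})\) disjoint cells \(\{z = (r,s) : r \in I,\ z\cdot w \in I'\}\), where \(I\), \(I'\) are intervals of lengths \(ZX^{-0.02}\) and \(X^{0.98}\). Only \(O(X^{0.02})\) cells meet the boundary of \(\cZ\).

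Fix a cell and a root \(b_{0}\) of \(b_{0}^{2} \equiv a\cdot w \pmod q\). Put \(z = a + q(r_{0},s_{0})\) and \(b = b_{0} + qj\). The equation \(z\cdot w = b^{2}\) can be solved for \(s_{0}\) exactly when
\[
ur_{0} \equiv qj^{2} + 2b_{0}j + (b_{0}^{2} - a\cdot w)/q \pmod v.
\]
Here \(r_{0}\) runs over an interval of length \(|I|/q < |v|\), and \(j\) over an interval of length \(q^{-1}\int_{I'}dn/(2\sqrt n) < |v|\). By completion, a sum of \(\exp(2\pi i(h_{2}j^{2} + h_{1}j)/v)\) over this interval is \(O((\gcd(h_{2},v)|v|)^{1/2}\log X)\). The Erd\H{o}s--Tur\'an inequality now shows that the number of solutions is
\[
\frac{|I|}{q^{2}|v|}\int_{I'}\frac{dn}{2\sqrt n} + O\bigl((q|v|)^{1/2}X^{o(1)}\bigr).
\]
The main term is \(q^{-2}\) times the integral of \(1/(2\sqrt{z\cdot w})\) over the cell. Sum over \(b_{0}\) and over the cells. The errors amount to \(O(X^{0.33})\), and the boundary cells contribute a further \(O(Z^{2}X^{-0.52})\).
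\end{proof}

\subsection{Progressions with square difference in sparse sets}

For a permutation \(T\) of a finite set \(\Omega\) and a real function \(F\) on \(\Omega\), we write \(T^{h}F = F \circ T^{h}\). A symbol \(\EE\) without a subscript denotes the average over \(\Omega\).

\begin{proposition}\label{prop:transference}
For each \(m \ge 1\) there is an integer \(J\) with the following property. Suppose that, for a sequence of integers \(L \to \infty\), we are given \(\Omega\), \(T\), functions \(0 \le f \le \nu\) on \(\Omega\), and a set \(\cT \subset \{1,\dots,L\}\), such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\EE\prod_{i=1}^{r}T^{h_{i}}\nu = 1 + o(1)\), uniformly for \(r \le J\) and distinct integers \(h_{i}\) with \(|h_{i}| \le L^{3}\);
\item \(\EE\,\nu^{J} \le L^{1/20}\);
\item \(\EE f \gg 1\);
\item for each fixed \(R\), there are \(\gg_{R} L\) integers \(t\) with \(t, 2t, \dots, Rt \in \cT\).
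\end{enumerate}
Then, for large \(L\), there are \(x \in \Omega\) and \(t \in \cT\) with \(f(T^{jt^{2}}x) > 0\) for \(0 \le j \le m\).
\end{proposition}

The proof uses the polynomial induction of \cite{BL, TZ2008} and the densification method of Conlon, Fox and Zhao \cite{CFZ}, much as in \cite{TZnarrow, TZ2018}. We quote two results. The first is a case of the Bergelson--Leibman theorem \cite{BL}: for \(\delta > 0\) and \(R\) large in terms of \(\delta\) and \(m\), every subset of \(\{1,\dots,R\}\) of density at least \(\delta\) contains a progression \(a + jr^{2}\) \((0 \le j \le m)\) with \(r \ge 1\). The second is the dense model theorem.

\begin{theorem}[\cite{TZ2008, RTTV}]\label{thm:dense-model}
For every \(\delta > 0\) there are \(K\) and \(\delta' > 0\) with the following property. Let \(\mathcal F\) be a family of functions \(\Omega \to [-1,1]\) containing the constant \(1\), and let \(0 \le f \le \nu\). If \(|\EE(\nu-1)\Phi| \le \delta'\) for every product \(\Phi\) of \(K\) members of \(\mathcal F\), then there is \(g\colon \Omega \to [0,1]\) with \(|\EE(f-g)\Phi| \le \delta\) for all \(\Phi \in \mathcal F\).
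\end{theorem}

In the rest of this subsection we assume (i) and (ii). Call a function \emph{dominated} if it is \(O(1+\nu)\). By (ii) and H\"older's inequality, a product of at most \(J\) shifts of dominated functions has mean \(O(L^{1/20})\). Thus, when such means are averaged over parameters, any proportion \(O(L^{-1/16})\) of the parameter values may be ignored.

\begin{lemma}\label{lem:PET-sparse}
Let \(P_{1},\dots,P_{r} \in \ZZ[t_{1},\dots,t_{d}]\) be fixed, distinct, nonconstant polynomials of degree at most \(2\), and let \(J\) be large in terms of \(r\). Let each \(t_{i}\) range over \(1 \le t_{i} \le L_{i}\), where \(L^{1/4} \le L_{i} \le L\). Then, uniformly for dominated \(F_{1},\dots,F_{r}\),
\[
\EE_{t}\,\Bigl|\EE\,(\nu-1)\prod_{i=1}^{r}T^{P_{i}(t)}F_{i}\Bigr| = o(1).
\]
\end{lemma}

\begin{proof}
Choose \(a \in \ZZ^{d}\) so that every polynomial \(P_{i}(t+na)\) involves \(n\). We may replace \(t\) by \(t + na\) and average over \(1 \le n \le L^{1/8}\). We then have an expression of the form
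\[
A = \EE_{t,n}\,c(t,n)\,\EE\prod_{i}T^{Q_{i}(t,n)}G_{i}, \qquad |c| \le 1,
\]
with the following properties. The \(Q_{i}\) are distinct integer polynomials of total degree at most \(2\). Each index is either \emph{active}, with \(G_{i}\) dominated, or \emph{passive}, with \(G_{i} = \nu \pm 1\). There is a passive index \(*\) such that \(G_{*} = \nu - 1\) and \(Q_{*} - Q_{i}\) involves \(n\) for every active \(i\). We show that every such expression is \(o(1)\), allowing \(t\) to include further parameters with range \([1,L^{1/16}]\).

The values of the \(Q_{i}\) are distinct outside a proportion \(O(L^{-1/16})\) of the \((t,n)\). So, if there is no active index, then \(A = o(1)\) by (i).

Otherwise choose an active index \(i_{0}\), and subtract \(Q_{i_{0}}\) from all the polynomials. This does not change \(A\). Call \(i\) \emph{frozen} if \(Q_{i}\) no longer involves \(n\). Thus \(i_{0}\) is frozen and \(*\) is not. Replace \(n\) by \(n + h\) with \(1 \le h \le L^{1/16}\), and apply the Cauchy--Schwarz inequality with the weight \(\prod_{i\text{ frozen}}T^{Q_{i}}(\nu+1)\), whose mean is \(O(1)\). This gives \(A^{2} \ll A' + o(1)\), where
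\begin{multline*}
A' = \EE_{t,h,h',n}\,c(t,n+h)\,c(t,n+h')\\
\times \EE\prod_{i\text{ frozen}}T^{Q_{i}}(\nu+1)\prod_{i\text{ not frozen}}T^{Q_{i}(t,n+h)}G_{i}\cdot T^{Q_{i}(t,n+h')}G_{i}.
\end{multline*}
This has the same form as \(A\), with the frozen indices now passive. Indeed, the polynomials are distinct, and specializing \(h' = h\) shows that the first copy of \(*\) has the required property.

To see that the process ends, divide the active indices into classes according to the coefficient of \(n^{2}\), and each class into subclasses according to the coefficient of \(n\). The step creates no new class. After the subtraction, the polynomials in the class of \(i_{0}\) are linear in \(n\), so this class loses one subclass and gains none. We may therefore exhaust the classes one at a time, in a number of steps bounded in terms of \(r\).
\end{proof}

For an integer \(s \ge 1\), let \(\cC\) be the set of all functions
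\[
\Phi = \EE_{n}\,c(n)\prod_{\omega \in \{0,1\}^{s}\setminus\{0\}}T^{\omega\cdot n}F_{\omega},
\qquad |c| \le 1, \quad |F_{\omega}| \le 1,
\]
where \(n\) ranges over the integer points of \([-L^{1/2},L^{1/2}]^{s}\). We have \(1 \in \cC\) and \(-\cC = \cC\).

\begin{lemma}\label{lem:PET-bounded}
One can choose \(s\), depending only on \(m\), with the following property. For each \(\delta > 0\) there is \(\delta' > 0\) such that, if \(L\) is large, \(|F_{j}| \le 1\) and
\[
\EE_{t \le L}\Bigl|\EE\prod_{j=0}^{m}T^{jt^{2}}F_{j}\Bigr| \ge \delta,
\]
then for each \(j\) there is \(\Phi \in \cC\) with \(\EE\,F_{j}\Phi \ge \delta'\).
\end{lemma}

\begin{proof}
Consider more generally a lower bound \(\EE_{t}|\EE\prod_{i}T^{P_{i}(t)}F_{i}| \ge \delta\), where the \(P_{i} \in \ZZ[t]\) have degree at most \(2\) and nonconstant differences, and one index \(*\) is distinguished. Subtract some \(P_{i_{0}}\) from all the polynomials. For \(H = o(L)\), shifting \(t\) and applying the Cauchy--Schwarz inequality gives
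\begin{equation}\label{eq:vdC}
\EE_{h,h' \le H}\,\EE_{t}\,\Bigl|\EE\prod_{i \ne i_{0}}T^{P_{i}(t+h)}F_{i}\cdot T^{P_{i}(t+h')}F_{i}\Bigr| \ge \delta^{2} - o(1).
\end{equation}
If \(P_{i}\) is now linear, its two factors merge into a single bounded function shifted by \(P_{i}(t)\).

Divide the indices into classes according to the coefficient of \(t^{2}\), and take \(i_{0}\) outside the class of \(*\). After merging, the new polynomials have nonconstant differences for all but \(O(H)\) pairs \((h,h')\). So we can take \(H = O_{\delta}(1)\) and fix such a pair for which the average over \(t\) is at least \(\delta^{2}/2\). We distinguish the first copy of \(*\). The class of \(i_{0}\) has lost one member, and there is no new class. After \(O_{m}(1)\) steps only the class of \(*\) is left, and the function \(F_{*}\) is unchanged.

We may now assume that \(P_{*} = 0\) and that the other polynomials are \(a_{1}t,\dots,a_{s'}t\), with \(s' = O_{m}(1)\) and distinct nonzero \(a_{i} = O_{\delta}(1)\). Remove these one at a time by \eqref{eq:vdC}, taking \(H = L^{1/2}/\max|a_{i}|\) and keeping the averages over \(h, h'\). The result is
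\[
\EE_{h,h'}\Bigl|\EE\prod_{\omega \in \{0,1\}^{s'}}T^{\omega\cdot n}F_{*}\Bigr| \gg_{\delta} 1,
\qquad n = \bigl(a_{i}(h_{i} - h_{i}')\bigr)_{i \le s'}.
\]
The distribution of \(n\) is bounded by \(O_{\delta}(1)\) times the uniform distribution on the integer points of \([-L^{1/2},L^{1/2}]^{s'}\). Choosing \(c(n)\) to be the sign of the inner mean gives \(\Phi\). Finally, \(s'\) can be increased to a common value \(s\) by taking the additional \(F_{\omega}\) equal to \(1\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transference}]
Fix \(s\) as in Lemma~\ref{lem:PET-bounded}, and choose \(J \ge 2m + 2^{s}\) so that Lemma~\ref{lem:PET-sparse} holds for \(r \le 2m + 2^{s}\). Put
\[
A(F_{0},\dots,F_{m}) = \EE_{t \le L}1_{\cT}(t)\,\EE\prod_{j=0}^{m}T^{jt^{2}}F_{j}.
\]
This equals \(\EE\,F_{i}\cD\), where \(\cD = \EE_{t \le L}1_{\cT}(t)\prod_{j \ne i}T^{(j-i)t^{2}}F_{j}\). We call \(\cD\) a \emph{dual function} if the \(F_{j}\) are dominated. For each fixed \(K\), we claim that
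\begin{equation}\label{eq:orthogonal}
\EE\,(\nu-1)\,\cD\,\cD'\,\Phi_{1}\cdots\Phi_{K} = o(1)
\end{equation}
uniformly, where \(\Phi_{l} \in \cC\) and each of \(\cD\), \(\cD'\) is a dual function or \(1\). Let \(n_{l}\) be the variable in the definition of \(\Phi_{l}\). Replace every \(n_{l}\) by \(n_{l} + n\), with one common \(n \in [1,L^{1/4}]^{s}\). This changes \(\Phi_{l}\) by \(O(L^{-1/4})\). Average over \(n\), and fix \(n_{1},\dots,n_{K}\). The factors belonging to a given \(\omega\) merge into one bounded function shifted by \(\omega\cdot n\). So \eqref{eq:orthogonal} follows from Lemma~\ref{lem:PET-sparse} in the variables \(t, t', n\).

Apply Theorem~\ref{thm:dense-model} to the products of \(K\) members of \(\cC\), letting \(K \to \infty\) and \(\delta \to 0\) slowly. By \eqref{eq:orthogonal}, we obtain \(g\colon \Omega \to [0,1]\) such that, for each fixed \(K\),
\begin{equation}\label{eq:model}
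\EE\,(f-g)\,\Phi_{1}\cdots\Phi_{K} = o(1) \qquad\text{uniformly for } \Phi_{l} \in \cC.
\end{equation}
We next show that \(A(F_{0},\dots,F_{m}) = o(1)\) if \(F_{i} = f - g\) and the other \(F_{j}\) are dominated.

Suppose first that \(|F_{j}| \le 1\) for \(j \ne i\), and let \(\cD\) be the dual function at \(i\), so that \(|\cD| \le 1\). Let \(0 < \delta < 1\), and take \(\delta'\) from Lemma~\ref{lem:PET-bounded}. There is \(\Psi\) in the convex hull of \(\cC/\delta'\) with \(\EE|\cD - \Psi| \le 2\delta\). Otherwise the separation theorem would give \(F\) with \(|F| \le 1\) and \(\EE F\cD \ge \delta + \sup_{\Phi \in \cC}\EE F\Phi/\delta'\), and Lemma~\ref{lem:PET-bounded} would force \(\EE F\cD > 1\). Choose a polynomial \(p\) that is within \(\delta\) of \(\max(-1,\min(1,x))\) for \(|x| \le 1/\delta'\). Then \(\EE(\cD - p(\Psi))^{2} \ll \delta\), and \eqref{eq:orthogonal} gives \(\EE(1+\nu)(\cD - p(\Psi))^{2} \ll \delta + o(1)\). By \eqref{eq:model} and the Cauchy--Schwarz inequality, \(\EE(f-g)\cD \ll \delta^{1/2} + o(1)\). As \(\delta\) is arbitrary, \(A = o(1)\).

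In general, let \(j \ne i\), and let \(\cD\) be the dual function at \(j\). The Cauchy--Schwarz inequality and \eqref{eq:orthogonal} give
\[
A(F_{0},\dots,F_{m})^{2} \ll \EE(1+\nu)\cD^{2} = 2\,\EE\,\cD^{2} + o(1).
\]
We have \(|\cD| \le C\mathcal N\) for a constant \(C\), where \(\mathcal N = \EE_{t \le L}\prod_{l \ne j}T^{(l-j)t^{2}}\frac{1+\nu}{2}\), and \(\EE(\mathcal N - 1)^{2} = o(1)\) by (i). If \(\widetilde\cD\) is the truncation of \(\cD\) to \([-C,C]\), it follows that \(\EE\,\cD^{2} = \EE\,\widetilde\cD\cD + o(1)\). But \(\EE\,\widetilde\cD\cD\) is the value of \(A\) with \(F_{j}\) replaced by the bounded function \(\widetilde\cD\). Doing this for each \(j \ne i\) in turn reduces us to the first case.

By telescoping, \(A(f,\dots,f) = A(g,\dots,g) + o(1)\). By (iii) and \eqref{eq:model}, \(\EE g \ge \delta\) for a fixed \(\delta > 0\). Let \(R\) be given by the Bergelson--Leibman theorem for the density \(\delta/4\). For any \(t\), a proportion at least \(\delta/4\) of the \(x \in \Omega\) satisfy \(g(T^{at^{2}}x) \ge \delta/2\) for at least \(\delta R/4\) values \(1 \le a \le R\). Hence
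\[
\sum_{r \le R}\EE\prod_{j=0}^{m}T^{j(rt)^{2}}g \gg_{\delta} 1.
\]
Summing over the \(t\) in (iv) gives \(A(g,\dots,g) \gg 1\). So \(A(f,\dots,f) > 0\) for large \(L\).
\end{proof}

\section{Construction of progressions in \(\ZZ[\eps]\)}\label{sec:construction}

\subsection{The modulus}

Let \(y\) be a large integer. Put
\[
Y = \prod_{p \le y}p, \qquad B = Y\,(y!)^{2},
\]
and let \(e_{0}\) be the odd part of \((y!)^{2}\). For \(n \ge 0\), the number \(e(n) = e_{0} + Bn\) is a multiple of \(e_{0}\) and is congruent to \(3\) modulo \(6\). Put \(\gamma_{*} = \gamma_{e_{0}}\), and define integers \(G(n)\) by
\begin{equation}\label{eq:def-G}
\gamma_{e(n)} = \gamma_{*} + \sqrt5\,G(n), \qquad G(n) = (F_{e_{0}} - F_{e(n)})/4.
\end{equation}
Let \(M\) be the largest \(y\)-smooth divisor of \(G(1)\). Let \(\xi\) generate the part of the ideal \((u_{e_{0}})\) supported on the primes dividing \(Y\). Multiplying by a power of \(\eps\), we arrange that \(\xi \equiv u_{e_{0}} \pmod 2\) and that \(\xi^{2}\) and \(\xi'^{2}\) are both \(\asymp |\Norm\xi|\). By \eqref{eq:gamma-e},
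\begin{equation}\label{eq:gamma-star}
\gamma_{*}/\xi^{2} \text{ is prime to } Y, \qquad \gamma_{*}/\xi^{2} \equiv -\eps^{3} \pmod 4.
\end{equation}

\begin{lemma}\label{lem:lifting}
The numbers \(M\) and \(|\Norm\xi|\) are at most \(\exp(O(y^{2}))\). For every \(y\)-smooth \(q\), the map \(n \mapsto G(n)/M\) induces a permutation of \(\ZZ/q\ZZ\).
\end{lemma}

\begin{proof}
Let \(p \le y\), and let \(v\) be an extension of \(v_{p}\) to \(k\). Let \(d\) be the order of \(\eps\) modulo \(p\), or modulo \(4\) if \(p = 2\). It divides \(p-1\), \(2(p+1)\), \(20\) or \(6\), and hence it divides \((y!)^{2}\). We have \(v(\eps^{dj} - 1) = v(\eps^{d} - 1) + v(j)\) for \(j \ne 0\). Since \(2e_{0} \mid (y!)^{2}\), it follows that
\[
v(u_{e_{0}}) \le v(\eps^{2e_{0}} - 1) < v(\eps^{B} - 1) \le v(\eps^{d} - 1) + v(B) \ll y/\log p.
\]
For \(e_{i} = e(n_{i})\), we have
\[
\sqrt5\,(F_{e_{1}} - F_{e_{2}}) = (\eps^{e_{1}} - \eps^{e_{2}})(1 - \eps^{-e_{1}-e_{2}}).
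\]
The first factor has valuation \(v(\eps^{B} - 1) + v(n_{1} - n_{2})\). The second has valuation \(v(\eps^{2e_{0}} - 1)\), because \(e_{1} + e_{2} \equiv 2e_{0} \pmod B\). Therefore
\[
v_{p}\bigl(G(n_{1}) - G(n_{2})\bigr) = v_{p}(M) + v_{p}(n_{1} - n_{2}), \qquad v_{p}(M) \ll y/\log p.
\]
Both assertions follow.
\end{proof}

Put
\begin{equation}\label{eq:def-Q}
Q = 5\,(MB\Norm\xi)^{2} \le \exp(O(y^{2})).
\end{equation}
The prime factors of \(Q\) are exactly the primes up to \(y\). Let \(\Gamma\) be the set of elements
\begin{equation}\label{eq:def-Gamma}
\gamma = b^{2}\gamma_{*} + \sqrt5\,Qh \qquad (b, h \in \ZZ,\ b \ge 1,\ \gcd(b,Y) = 1).
\end{equation}
Equivalently, \(\Tr\gamma\) is a square prime to \(Y\), and \(\gamma \equiv (\Tr\gamma)\gamma_{*} \pmod Q\).

We call \(z \in \OO\) \emph{admissible} if it is prime to \(Y\), if \(z \equiv -\eps^{3} \pmod 4\), and if \(v_{p}(\Norm z - 1) \le v_{p}(e_{0})\) for all odd \(p \le y\). This depends only on \(z\) modulo \(Q\). We call \(\gamma \in \Gamma\) \emph{good} if
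\[
\gamma = \xi^{2}\pi_{1}\pi_{2}\pi_{3},
\]
where the \(\pi_{i}\) are totally positive admissible prime elements with distinct norms.

\subsection{Counting good elements}

From now on \(X\) is large, and
\[
y = \lfloor(\log X)^{1/10}\rfloor, \qquad P = \exp\bigl((\log X)^{1/3}\bigr).
\]
Thus \(Q = P^{o(1)}\). Let \(\cK\) be the set of \(z \in k \otimes \RR\) whose two real components satisfy \(2 \le z \le 3\) and \(1 \le z' \le 3/2\). For totally positive \(z \in \OO\), put \(\Lambda(z) = \kappa\log\Norm z\) if \(z\) is prime, and put \(\Lambda^{\sharp}(z) = 1/V(P)\) if \(\Norm z\) has no prime factor up to \(P\). Both functions are zero otherwise.

\begin{lemma}\label{lem:primes}
There are arbitrarily large \(X\) with the following property. If \(X^{1/200} \le U \le X\), \(C \subset U\cK\) is convex, \(q \le P\), and \(a \in \OO\) is prime to \(q\), then
\[
\sum_{z \in C,\ z \equiv a\ (q)}\Lambda(z) = \frac{\area(C)}{\varphi_{k}(q)} + O\Bigl(\frac{U^{2}}{P}\Bigr),
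\]
and the same holds for \(\Lambda^{\sharp}\).
\end{lemma}

\begin{proof}
For \(\Lambda^{\sharp}\) this is the fundamental lemma of the sieve \cite[Lemma~6.3]{IK}. For \(\Lambda\) we use Mitsui's prime number theorem, in the form given by the main theorem of Kai \cite{Kai}. It states that, for \(q \le \exp(c\sqrt{\log U})\), the sum equals
\[
\frac{1}{\varphi_{k}(q)}\int_{C}\bigl(1 \pm (\Norm z)^{\beta-1}\bigr)\,dz + O\bigl(U^{2}\exp(-c\sqrt{\log U})\bigr).
\]
The term with \(\beta\) is present only if a real Hecke character modulo \(q\) has an exceptional zero \(\beta\).

We choose \(X\) as in Maier \cite{Maier}. By the Landau--Page theorem for \(k\), the real primitive characters whose conductors have norm at most \(P^{2}\) have between them at most one real zero greater than \(1 - 2c_{0}/\log P\), where \(c_{0} > 0\) is a constant. If there is such a zero \(\beta\) and \((1-\beta)\log P < c_{0}\), increase \(X\) until equality holds. By uniqueness, there is then no such zero greater than \(1 - c_{0}/\log P\). For these \(X\), the exceptional term is \(O(U^{2}/P)\).
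\end{proof}

We let \(X\) tend to infinity through the values given by Lemma~\ref{lem:primes}.

\begin{proposition}\label{prop:count}
The number of good \(\gamma\) with \(|\gamma| \ll X\) and \(\Norm\pi_{i} \ge X^{1/100}\) \((i = 1,2,3)\) is
\[
\gg \frac{X^{3/2}\,\varphi(Q)}{\varphi_{k}(Q)\log X}.
\]
\end{proposition}

\begin{proof}
Let \(Z_{1} \in [X^{1/200},X^{1/100}]\) and \(Z_{2} \in [X^{0.44},X^{0.45}]\) be powers of \(2\), and define \(Z_{3}\) by \(|\Norm\xi|\,Z_{1}Z_{2}Z_{3} = X\). Put
\[
S = \sum_{\substack{z_{i} \in Z_{i}\cK\\ z_{i}\ \mathrm{admissible}}}\Lambda(z_{1})\Lambda(z_{2})\Lambda(z_{3})\,1_{\Gamma}(\xi^{2}z_{1}z_{2}z_{3}).
\]
There are \(\gg \log^{2}X\) choices of \((Z_{1},Z_{2})\). Over all of them, each \(\gamma\) occurs \(O(1)\) times, with weight \(O(\log^{3}X)\). So it suffices to show that \(S \gg X^{3/2}\varphi(Q)/\varphi_{k}(Q)\). Let \(S^{\sharp}\) be the same sum with \(\Lambda^{\sharp}(z_{2})\) in place of \(\Lambda(z_{2})\). Since \(Q = P^{o(1)}\), it is enough to prove that, for some \(c > 0\),
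\begin{equation}\label{eq:two-claims}
S - S^{\sharp} \ll X^{3/2}P^{-c}, \qquad S^{\sharp} \gg X^{3/2}\varphi(Q)/\varphi_{k}(Q).
\end{equation}
By Lemma~\ref{lem:odd-order}, the norms of \(z_{1}\) and \(z_{3}\) are prime numbers.

\emph{Step 1: the difference.}
Fix the classes of the \(z_{i}\) modulo \(Q\), in at most \(Q^{6}\) ways. The factor \(1_{\Gamma}\) is then either zero or \(\sq(z\cdot w)\), where \(z = z_{1}z_{2}\) and \(w = (\Tr(\xi^{2}z_{3}),\Tr(\eps\xi^{2}z_{3}))\). Both coordinates of \(z\) are positive and \(\asymp Z = Z_{1}Z_{2}\), the first is odd, and \(z\cdot w \asymp X\).

If \(z\) is not primitive, then a rational prime \(p > P\) divides \(\gamma = \xi^{2}zz_{3}\). Writing \(\gamma = (b^{2} + a\sqrt5)/2\), we find that \(p\) divides \(a\) and \(b\). There are \(O(X^{3/2}/P)\) such \(\gamma\), so these terms are negligible. For primitive \(z\), put
\[
\beta(z) = \frac{1}{\log^{2}X}\sum_{z_{1}z_{2} = z}\Lambda(z_{1})\,(\Lambda - \Lambda^{\sharp})(z_{2}),
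\]
with \(z_{1}\), \(z_{2}\) restricted as above. This function is bounded. The first claim in \eqref{eq:two-claims} will follow from Proposition~\ref{prop:bilinear} once we verify \eqref{eq:hypothesis} with \(P^{1/2}\) in place of \(P\).

For the first bound in \eqref{eq:hypothesis}, fix \(z_{1}\). The product \(z_{1}z_{2}\) is primitive unless \(z_{2}\) is divisible by \(z_{1}'\) or by a rational prime greater than \(P\). This excludes \(O(Z_{2}^{2}/P)\) values of \(z_{2}\). The other conditions confine \(z_{2}\) to a convex set and to a class modulo \(\operatorname{lcm}(q,Q) \le P\). So the bound follows from Lemma~\ref{lem:primes}.

For the second bound, apply the Cauchy--Schwarz inequality in \(z_{2}\). The pairs of values \(\pi, \varpi\) of \(z_{1}\) with equal norms form a proportion \(O(Z_{1}^{-2}\log^{2}X)\) of all pairs. It thus suffices to show, when \(\Norm\pi \ne \Norm\varpi\), that
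\begin{equation}\label{eq:spin-sum}
\sum_{z}[\pi z][\varpi z] \ll Z_{2}^{2}X^{-1/10}.
\end{equation}
Here \(z\) runs over the primitive elements of a convex subset of \(Z_{2}\cK\) that are congruent to \(1\) modulo \(2\), are prime to \(\pi'\varpi'\), and satisfy a condition modulo \(q\).

Apply Lemma~\ref{lem:spin} to \(\pi z\) and \(\varpi z\). Their determinant is \(\delta\Norm z\), where \(\delta\) is the determinant of \(\pi\) and \(\varpi\), and we have \(\pi \equiv \lambda\varpi \pmod{\delta z'}\). So \(\lambda\) modulo \(\delta\) is independent of \(z\). Also \(\OO/(z') \cong \ZZ/(\Norm z)\), so \(\leg{\lambda}{\Norm z}\) is the quadratic residue symbol \(\leg{\pi\varpi}{z'}\) of \(k\). The factor \(H_{2}\) depends only on \(z\) modulo \(8\). By quadratic reciprocity in \(k\), the sum in \eqref{eq:spin-sum} therefore equals
\[
\sum_{z}\psi(z)\leg{z'}{\pi\varpi},
\]
where \(\psi\) is bounded and periodic modulo \(8q\), and \(z\) now runs over all primitive elements of the convex set. Detect primitivity by M\"obius inversion over the positive integers \(f \mid z\). As a function of \(z/f\), the summand is periodic modulo \(8q\Norm(\pi\varpi) \ll X^{1/20}\). It has mean zero, since \(\pi\varpi\) is prime to \(8q\). So each \(f \le X^{1/10}\) contributes \(O(X^{1/20}Z_{2}/f)\), while the larger \(f\) contribute \(O(Z_{2}^{2}X^{-1/10})\) in all. This proves \eqref{eq:spin-sum}.

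\emph{Step 2: the model.}
Fix \(z_{1}\), \(z_{3}\), and consider the linear form \(\ell(z) = \Tr(\xi^{2}z_{1}z_{3}z)\) on \(\OO\). It takes the value \(\Norm(z_{1}z_{3})\) at \(z_{1}'z_{3}'\gamma_{*}/\xi^{2}\), and neither of the primes \(\Norm z_{1}\), \(\Norm z_{3}\) divides \(5\xi^{2}z_{1}z_{3}\). So its coefficient vector is primitive, and Lemma~\ref{lem:linear} applies. For \(y < p \le P\), we have
\[
\frac{1}{p^{2}}\sum_{\substack{a \in \OO/p\OO\\ p \mid \Norm a}}\rho_{p}(\ell(a)) = 1 - \prod_{\fp \mid p}\Bigl(1 - \frac{1}{\Norm\fp}\Bigr).
\]
This is clear for inert \(p\). For split \(p\), it holds because \(\ell\) maps each of the two lines \(\fp/p\OO\) bijectively onto \(\ZZ/p\ZZ\). We sift by these primes, using the fundamental lemma with level \(X^{1/2000}\). Since \(Q^{2}V(y) = \varphi_{k}(Q)\), we obtain, for \(a_{2}\) prime to \(Q\),
\[
\sum_{\substack{z \in Z_{2}\cK\\ z \equiv a_{2}\ (Q)}}\Lambda^{\sharp}(z)\sq(\ell(z)) \gg \frac{\rho_{Q}(\ell(a_{2}))}{\varphi_{k}(Q)}\cdot\frac{Z_{2}^{2}}{X^{1/2}}.
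\]
Summing over \(z_{1}\) and \(z_{3}\) by Lemma~\ref{lem:primes} gives
\[
S^{\sharp} \gg \frac{(Z_{1}Z_{2}Z_{3})^{2}}{X^{1/2}\varphi_{k}(Q)^{3}}\,\mathcal M,
\]
where \(\mathcal M\) is the number of solutions of \(\xi^{2}a_{1}a_{2}a_{3} \equiv b^{2}\gamma_{*} \pmod Q\) with \(b \in (\ZZ/Q\ZZ)^{\times}\) and admissible classes \(a_{i}\).

For each \(b\), the congruence \(\xi^{2}a \equiv b^{2}\gamma_{*} \pmod Q\) has \((\Norm\xi)^{2}\) solutions \(a\). By \eqref{eq:gamma-star} and \eqref{eq:def-Q}, each is a unit congruent to \(-\eps^{3}\) modulo \(4\). Choose \(a_{1}\), \(a_{2}\) at random among the \(\varphi_{k}(Q)/12\) such units, and put \(a_{3} = a/(a_{1}a_{2})\). Then \(a_{3} \equiv -\eps^{3} \pmod 4\), and each \(a_{i}\) is uniformly distributed among the units modulo the odd part of \(Q\). Modulo an odd prime power, the norms of units form a subgroup of index at most \(2\) in the rational units. As \(v_{p}(e_{0}) \ge 2\lfloor y/p\rfloor\) for odd \(p\), the probability that some \(a_{i}\) is not admissible is at most
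\[
3\sum_{p \le y}p^{-2\lfloor y/p\rfloor} = o(1).
\]
Hence \(\mathcal M \gg \varphi(Q)(\Norm\xi)^{2}\varphi_{k}(Q)^{2}\), which gives the second claim in \eqref{eq:two-claims}.
\end{proof}

\subsection{A majorant for the good elements}

Let \(\Omega\) be the set of \(\gamma = (b^{2} + a\sqrt5)/2 \in \Gamma\) with \(b \le CX^{1/2}\) and \(|a| \le CX\). We choose the constant \(C\) so large that the elements counted in Proposition~\ref{prop:count} lie in \(\Omega\) and have \(|a| \le CX/2\). As \(|\Omega| \asymp X^{3/2}\varphi(Q)/Q^{2}\), these elements form a subset \(\mathcal G\) with
\begin{equation}\label{eq:density}
\frac{|\mathcal G|}{|\Omega|} \gg \frac{1}{V(y)\log X}.
\end{equation}
For each \(b\), the variable \(h\) of \eqref{eq:def-Gamma} runs over an interval of length \(\asymp X/Q\). Let \(T\) be the permutation of \(\Omega\) that sends \(h\) to \(h+1\), cyclically in each of these intervals.

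Fix \(J \ge 1\), and put \(R = X^{1/(1000J)}\). Let \(\chi\) be a smooth real function supported in \([-1,1]\) with \(\chi(0) = 1\), and put \(c_{\chi} = \int_{0}^{1}\chi'(x)^{2}dx\). We use the smoothed Goldston--Y\i ld\i r\i m weight
\[
\nu(\gamma) = \frac{\kappa V(y)\log R}{c_{\chi}}\Biggl(\sum_{\substack{\mathfrak d \mid \gamma\\ (\mathfrak d,Y) = 1}}\mu(\mathfrak d)\,\chi\Bigl(\frac{\log\Norm\mathfrak d}{\log R}\Bigr)\Biggr)^{2}.
\]

\begin{lemma}\label{lem:majorant}
We have \(\EE\,\nu^{J} \le (\log X)^{O_{J}(1)}\). For each fixed \(A\), we have \(\EE\prod_{i=1}^{r}T^{h_{i}}\nu = 1 + o(1)\), uniformly for \(r \le J\) and distinct \(h_{i}\) with \(|h_{i}| \le (\log X)^{A}\).
\end{lemma}

\begin{proof}
We follow \cite[Appendix~D]{GTlinear}, and at first allow the \(h_{i}\) to coincide. Since \(\nu \ll R^{3}\), we may ignore the ends of the intervals and replace \(T^{h_{i}}\gamma\) by \(\gamma^{(i)} = \gamma + \sqrt5\,Qh_{i}\). Expand the squares. Each of the \(O(R^{2J})\) terms depends only on \((b,h)\) modulo an integer that is at most \(R^{2J}\) and prime to \(Y\). With a total error \(O(X^{-1/4})\), we may treat \((b,h)\) as uniformly distributed to these moduli.

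Write \(\exp(x)\chi(x) = \int\psi(u)\exp(-iux)\,du\), where \(\psi\) decays rapidly, and put \(s_{i} = (1 + \sqrt{-1}\,u_{i})/\log R\), and similarly \(s_{i}'\). Apart from the normalizing factors, the average is the integral of \(\prod_{i}\psi(u_{i})\psi(u_{i}')\prod_{p > y}E_{p}\), where
\[
E_{p} = \EE_{b,h \bmod p}\prod_{i=1}^{r}\ \prod_{\fp \mid p,\ \fp \mid \gamma^{(i)}}(1 - \Norm\fp^{-s_{i}})(1 - \Norm\fp^{-s_{i}'}).
\]
The event \(\fp \mid \gamma^{(i)}\) has probability exactly \(1/\Norm\fp\). Hence \(E_{p} = 1 + O(p^{-1-1/\log R})\), and the product is \(O((\log R)^{O(1)})\). This proves the first assertion. It also lets us restrict the integral to \(|u_{i}|, |u_{i}'| \le (\log R)^{1/2}\).

Now let the \(h_{i}\) be distinct. Only \(O_{A,J}(1)\) primes \(p > y\) divide \(\prod_{i<j}(h_{i} - h_{j})\), and each has \(E_{p} = 1 + O(1/y)\). For the other primes, the events \(\fp \mid \gamma^{(i)}\) and \(\fp \mid \gamma^{(j)}\) are disjoint when \(i \ne j\). If \(\fp' \ne \fp\), then the events \(\fp \mid \gamma^{(i)}\) and \(\fp' \mid \gamma^{(j)}\) together determine \(b^{2}\) and \(h\) modulo \(p\), so their joint probability is at most \(2/p^{2}\). Therefore
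\[
\prod_{p > y}E_{p} = (1+o(1))\prod_{i=1}^{r}\prod_{\fp \nmid Y}\frac{(1 - \Norm\fp^{-1-s_{i}})(1 - \Norm\fp^{-1-s_{i}'})}{1 - \Norm\fp^{-1-s_{i}-s_{i}'}}.
\]
In our range, \(\prod_{\fp \nmid Y}(1 - \Norm\fp^{-1-s}) = (1+o(1))\,s/(\kappa V(y))\). The second assertion now follows from the identity
\[
\iint\psi(u)\psi(u')\frac{(1+iu)(1+iu')}{2+iu+iu'}\,du\,du' = c_{\chi}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:progression}
Let \(m \ge 1\). For a suitable \(y\), there are \(\gamma \in \Gamma\) and a \(y\)-smooth integer \(t\) such that the elements \(\gamma + j\sqrt5\,Qt^{2}\) \((0 \le j \le m)\) are all good.
\end{proposition}

\begin{proof}
Take \(J\) from Proposition~\ref{prop:transference}. Let \(L = y^{A}\), where \(A\) is a large integer depending on \(J\), and let \(\cT\) be the set of \(y\)-smooth integers up to \(L\). Conditions (i) and (ii) hold by Lemma~\ref{lem:majorant}. Condition (iv) holds by Dickman's theorem, according to which a positive proportion of the integers up to \(x\) are \(y\)-smooth when \(x \le y^{A}\).

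Put \(f = c_{\chi}^{-1}\kappa V(y)(\log R)1_{\mathcal G}\). On \(\mathcal G\), only \(\mathfrak d = (1)\) contributes to \(\nu\), so \(0 \le f \le \nu\). Condition (iii) holds by \eqref{eq:density}. We obtain \(\gamma\) and \(t \in \cT\) with \(T^{jt^{2}}\gamma \in \mathcal G\) for \(0 \le j \le m\). Since \(\gamma \in \mathcal G\) and \(mQL^{2} = o(X)\), these shifts do not reach the end of an interval, and \(T^{jt^{2}}\gamma = \gamma + j\sqrt5\,Qt^{2}\).
\end{proof}

\section{Divisibility of class numbers}

We now fix the progression and vary the exponent \(e\).

\begin{proposition}\label{prop:run}
For every \(m \ge 1\), there is an integer \(D < 0\) such that the class numbers of \(\QQ(\sqrt{D-j})\) \((0 \le j \le m)\) are all divisible by \(5\).
\end{proposition}

\begin{proof}
Take \(y\), \(t\) and \(\gamma = b^{2}\gamma_{*} + \sqrt5\,Qh\) from Proposition~\ref{prop:progression}, and put \(\gamma^{(j)} = \gamma + j\sqrt5\,Qt^{2}\). Each \(\gamma^{(j)}\) has trace \(b^{2}\).

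Let \(\pi\) be a prime factor of some \(\gamma^{(j)}/\xi^{2}\). By Lemma~\ref{lem:odd-order}, the order of \(\eps\) modulo \(\pi\) divides the odd number \((\Norm\pi - 1)/2\). By admissibility, the largest \(y\)-smooth divisor of this number divides \(e_{0}\). So there is a positive integer \(d\), prime to \(Y\), such that \(\eps^{e_{0}d} \equiv 1 \pmod\pi\) for all these \(\pi\). Consider the conditions
\begin{equation}\label{eq:system}
b^{2}G(n) \equiv Qh \pmod{Qt^{2}}, \qquad e_{0} + Bn \equiv 0 \pmod d.
\end{equation}
We have \(M \mid Q\), the number \(Qt^{2}\) is \(y\)-smooth, and \(b\) is prime to it. So, by Lemma~\ref{lem:lifting}, the first condition holds on a residue class of \(n\) to a \(y\)-smooth modulus. The second holds on a residue class modulo \(d\). Hence \eqref{eq:system} has infinitely many solutions \(n \ge 0\).

Let \(n\) be a solution. Put \(e = e(n)\), and define \(D \in \ZZ\) by \(b^{2}G(n) - Qh = Qt^{2}D\). By \eqref{eq:def-G},
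\begin{equation}\label{eq:difference}
b^{2}\gamma_{e} - \gamma^{(j)} = \sqrt5\,Qt^{2}(D - j).
\end{equation}
Since \(e_{0}d \mid e\), every \(\pi\) as above divides \(u_{e}\), and hence \(\gamma_{e}\). Since \(Q \mid G(n)\), we have \(\gamma_{e} \equiv \gamma_{*} \pmod Q\), so \(\xi^{2} \mid \gamma_{e}\). The factors \(\xi^{2}, \pi_{1}, \pi_{2}, \pi_{3}\) of \(\gamma^{(j)}\) are pairwise coprime, so \(\gamma^{(j)} \mid \gamma_{e}\). Moreover \(\gamma^{(j)}\) is prime to \(5\), because its trace is, and \(125 \mid Q\). Thus \eqref{eq:difference} shows that each \(\gamma^{(j)}\) satisfies \eqref{eq:criterion}.

If \(n\) is large, Theorem~\ref{thm:criterion} applies for all \(0 \le j \le m\). By \eqref{eq:difference} and \eqref{eq:def-Q}, the radicands it provides are
\[
\sqrt5\,\bigl(b^{2}\gamma_{e} - \gamma^{(j)}\bigr) = (5MBt\Norm\xi)^{2}\,(D - j).
\]
They are negative, and they define the fields \(\QQ(\sqrt{D-j})\).
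\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The remaining assertions follow by placing the genus theory argument of \cite[Appendix~A]{Iizuka2026} inside a longer run.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(a \bmod q\) be the prescribed residue class, and let \(\mathcal F\) be any finite set of quadratic fields. Choose distinct odd primes \(p_{j,i} > m\) \((0 \le j \le m,\ 0 \le i \le s)\) that do not divide \(q\) and do not ramify in any field of \(\mathcal F\). The congruences
\[
D \equiv a \pmod q, \qquad D + j \equiv p_{j,i} \pmod{p_{j,i}^{2}}
\]
define one residue class to some modulus \(q_{1}\). By Proposition~\ref{prop:run}, there are \(q_{1} + m\) consecutive negative integers whose square roots generate fields with class number divisible by \(5\). Among them we can find \(D, D+1, \dots, D+m\) with \(D\) in this residue class.

The \(s+1\) primes \(p_{j,0},\dots,p_{j,s}\) ramify in the imaginary quadratic field \(\QQ(\sqrt{D+j})\). By genus theory, its class number is therefore also divisible by \(2^{s}\). The prime \(p_{j,0}\) ramifies in no other field of the tuple and in no field of \(\mathcal F\). So the \(m+1\) fields are pairwise distinct and lie outside \(\mathcal F\). As \(\mathcal F\) was arbitrary, there are infinitely many distinct tuples.
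\end{proof}

\begin{thebibliography}{99}

\bibitem{AokiKishi} M.~Aoki and Y.~Kishi, \emph{An infinite family of pairs of imaginary quadratic fields with both class numbers divisible by five}, J. Number Theory \textbf{176} (2017), 333--343.

\bibitem{BL} V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{CM} J.~Chattopadhyay and S.~Muthukrishnan, \emph{On the simultaneous \(3\)-divisibility of class numbers of triples of imaginary quadratic fields}, Acta Arith. \textbf{197} (2021), 105--110.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

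\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{The polynomial \(X^{2}+Y^{4}\) captures its primes}, Ann. of Math. \textbf{148} (1998), 945--1040.

\bibitem{GT} B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{GTlinear} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{Hoque} A.~Hoque, \emph{On a conjecture of Iizuka}, arXiv:2106.00395.

\bibitem{Iizuka2018} Y.~Iizuka, \emph{On the class number divisibility of pairs of imaginary quadratic fields}, J. Number Theory \textbf{184} (2018), 122--127.

\bibitem{Iizuka2026} Y.~Iizuka, \emph{Infinite families of pairs of real quadratic fields whose class numbers are divisible by a given integer}, arXiv:2609.27434.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

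\bibitem{Kai} W.~Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

\bibitem{Kishi} Y.~Kishi, \emph{A new family of imaginary quadratic fields whose class number is divisible by five}, J. Number Theory \textbf{128} (2008), 2450--2458.

\bibitem{Komatsu} T.~Komatsu, \emph{An infinite family of pairs of imaginary quadratic fields with ideal classes of a given order}, Int. J. Number Theory \textbf{13} (2017), 253--260.

\bibitem{Maier} H.~Maier, \emph{Chains of large gaps between consecutive primes}, Adv. Math. \textbf{39} (1981), 257--269.

\bibitem{Nagell} T.~Nagell, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 140--150.

\bibitem{OuyangSong} Y.~Ouyang and Q.~Song, \emph{Divisibility of class numbers of quadratic fields and a conjecture of Iizuka}, arXiv:2406.05975.

\bibitem{RTTV} O.~Reingold, L.~Trevisan, M.~Tulsiani and S.~Vadhan, \emph{New proofs of the Green--Tao--Ziegler dense model theorem: an exposition}, arXiv:0806.0381.

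\bibitem{TZ2008} T.~Tao and T.~Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. \textbf{201} (2008), 213--305.

\bibitem{TZnarrow} T.~Tao and T.~Ziegler, \emph{Narrow progressions in the primes}, in: Analytic Number Theory, Springer, 2015, 357--379.

\bibitem{TZ2018} T.~Tao and T.~Ziegler, \emph{Polynomial patterns in the primes}, Forum Math. Pi \textbf{6} (2018), e1.

\bibitem{Washington} L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{Weinberger} P.~J. Weinberger, \emph{Real quadratic fields with class numbers divisible by \(n\)}, J. Number Theory \textbf{5} (1973), 237--241.

\bibitem{Xiao} S.~Y. Xiao, \emph{Prime values of \(f(a,b^{2})\) and \(f(a,p^{2})\), \(f\) quadratic}, Algebra Number Theory \textbf{18} (2024), no.~9.

\bibitem{XieChao} J.-F. Xie and K.~F. Chao, \emph{On the divisibility of class numbers of imaginary quadratic fields \((\QQ(\sqrt{D}),\QQ(\sqrt{D+m}))\)}, Ramanujan J. \textbf{53} (2020), 517--528.

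\bibitem{Yamamoto} Y.~Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J. Math. \textbf{7} (1970), 57--76.

\end{thebibliography}

\end{document}
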